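# Hyperbolicity of the Complements of Three Plane Quadrics via Liouville's Theorem

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction · 2 Generic systems of three quadrics · 3 Some tools from Brody's theory · 4 Normal form of Brody curves in the complement · 5 Hyperbolicity of complements of three quadrics · 6 Complements of three curves of higher degree

## 1 Introduction

The projective line becomes hyperbolic once three points are removed. The analogous question for the plane goes back to Kobayashi and Zaidenberg:

**Conjecture 1.1** *Let $\Gamma_1,\dots,\Gamma_k\subset\mathbb P_2$ be generic curves whose degrees add up to at least five. Then $\mathbb P_2\setminus\bigcup\Gamma_j$ is complete hyperbolic and hyperbolically embedded.*

This note concerns the case of three quadrics. It was studied by Grauert [Gra] and settled by Dethloff, Schumacher and Wong [DSW1, Theorem 7.1]. They apply the Second Main Theorem to twelve auxiliary lines and find that entire curves of order at most two in the complement are algebraically degenerate. A separate study of singular plane curves then excludes the degenerate ones. Three curves of higher degree are treated in [DSW2] by means of symmetric differentials.

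The work closest to ours is the elementary proof of Berteloot and Duval [BD]. By reparametrization they reduce to entire curves on which the equations of the three components become exponentials of linear functions. They then distinguish cases according to the ratio of the exponents. An irrational ratio is excluded by studying the ramification of the associated map $\mathbb P_2\to\mathbb P_2$, and a rational ratio leads again to algebraic curves.

Deeper methods give more general results. We mention the degeneracy theorems of Dethloff and Lu [DL] and of Noguchi, Winkelmann and Yamanoi [NWY], and the Second Main Theorem for three quadrics in [HHMX]. A proof of the whole conjecture appears in the recent preprint [GHX].

Our purpose is to give a short proof of the theorem on three quadrics (Theorem 5.1). We first show that a Brody curve which misses the quadrics $\{Q_j=0\}$ has, after normalization, a lift $F:\mathbb C\to\mathbb C^3$ with

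$$Q_1(F)=1,\qquad Q_2(F)=e^{tz},\qquad Q_3(F)=e^{2z},\qquad 0\le t\le 1 .$$

The idea of this reduction is due to [BD]; related arguments occur in [DL] and [Er]. We carry it out with a single limit of translates.

The new step is Lemma 5.2. The inverse function theorem at an intersection point of the first two quadrics shows that $F-e^zv$ is bounded for some vector $v$. By Liouville's theorem $F=w+e^zv$. So the curve lies on a line, and the three equations above display the tangencies of this line. This one step replaces both the proof of algebraic degeneracy and the study of algebraic curves. We need no Second Main Theorem, no ramification locus, and no distinction between rational and irrational $t$.

We use only three of the four genericity conditions of [DSW1]. That the fourth can be dropped also follows from the later degeneracy theorems, so the contribution here is the proof.

Section 2 fixes the meaning of "generic", and Section 3 recalls the standard reduction to Brody curves. The proof itself occupies Sections 4 and 5. In Section 6 we note that it applies to any three curves of degree at least two.

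## 2 Generic systems of three quadrics

Let $S=(\mathbb P_5)^3$ be the space of triples of quadrics $\Gamma_j=\{Q_j=0\}\subset\mathbb P_2$, and put $X=\mathbb P_2\setminus(\Gamma_1\cup\Gamma_2\cup\Gamma_3)$. We consider the following conditions.

**(1)** Each $\Gamma_j$ is a smooth quadric.

**(2)** Any two of the $\Gamma_j$ meet transversally, and no point lies on all three.

**(3)** If a line touches two of the quadrics, at $p$ and $q$ respectively, then the third quadric does not contain both $p$ and $q$.

Theorem 7.1 of [DSW1] assumes these conditions and a further one on eighteen associated lines.

**Proposition 2.1** *The triples violating one of (1), (2), (3) form a proper algebraic subset of $S$.*

*Proof:* By Bertini's theorem the triples violating (1) or (2) form a proper algebraic subset $V_0$.

The triples $(L,p,q)$, with $L$ a line and $p,q\in L$, form a projective variety $I$ of dimension 4. Require $Q_1|_L$, $Q_2|_L$, $Q_3|_L$ to vanish on the divisors $2p$, $p+q$, $2q$ respectively. This imposes two independent linear conditions on each $Q_j$, so it defines an algebraic subset of $I\times S$ of dimension $4+15-6=13$. Let $W$ be the union of its projections to $S$, for all numberings of the quadrics. Then $W$ is algebraic of dimension less than 15.

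Outside $V_0$ no quadric contains $L$, and $p\ne q$. So there $W$ is exactly the set where (3) fails, and the set in question is $V_0\cup W$. ∎

In Sections 3 to 5 we assume (1) and (2), and we write

$$\Phi=(Q_1,Q_2,Q_3):\mathbb C^3\to\mathbb C^3 .$$

This map is homogeneous and has no zero on the unit sphere. Hence there are constants $A,B>0$ with

$$A\|x\|^2\le\max_j|Q_j(x)|\le B\|x\|^2 . \tag{2.1}$$

In particular $\Phi$ is proper.

## 3 Some tools from Brody's theory

A *lift* of a holomorphic map $f:\mathbb C\to\mathbb P_2$ is a holomorphic map $F:\mathbb C\to\mathbb C^3\setminus\{0\}$ with $f=[F]$. We measure derivatives in the Fubini–Study metric:

$$\|f'\|^2=\frac{\partial^2}{\partial z\,\partial\bar z}\log\|F\|^2 .$$

We call $f$ a *Brody curve* if it is non-constant and $\|f'\|$ is bounded. Let $\Delta$ be the unit disc. We quote two general facts.

**Brody's lemma** ([Br]; see [Du, §1] for a short proof). *Let $\varphi_n:\Delta\to\mathbb P_2$ be holomorphic with $\|\varphi_n'(0)\|\to\infty$. After affine reparametrizations, a subsequence converges locally uniformly on $\mathbb C$ to a Brody curve.*

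**Completeness** ([La, Chapter II], [Ko, §3.3]). *If the complement of a hypersurface in a compact complex manifold is hyperbolically embedded, then it is complete hyperbolic.*

The next two statements are Green's reduction [Gre] in our situation.

**Lemma 3.1** *Let $g:\mathbb C\to\mathbb P_2$ be a non-constant, locally uniform limit of holomorphic maps with values in $X$. Then $g(\mathbb C)\subset X$.*

*Proof:* By Hurwitz's theorem each $\Gamma_j$ either contains $g(\mathbb C)$ or is disjoint from it. Suppose that $g(\mathbb C)\subset\Gamma_1$, say. Since $g$ is non-constant, $\Gamma_2$ does not contain $g(\mathbb C)$. So $g$ maps into $\Gamma_1\cong\mathbb P_1$ and omits the four points of $\Gamma_1\cap\Gamma_2$. This contradicts Picard's theorem. ∎

**Corollary 3.2** *If $X$ contains no Brody curve, then $X$ is complete hyperbolic and hyperbolically embedded.*

*Proof:* By Brody's lemma and Lemma 3.1 there is an $M$ with $\|\varphi'(0)\|\le M$ for all holomorphic $\varphi:\Delta\to X$. Composing with automorphisms of $\Delta$ gives $\|\varphi'(z)\|\le M/(1-|z|^2)$. So the Kobayashi pseudodistance of $X$ dominates a positive multiple of the Fubini–Study distance. Thus $X$ is hyperbolically embedded, and hence complete hyperbolic. ∎

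## 4 Normal form of Brody curves in the complement

**Proposition 4.1** *Let $f:\mathbb C\to X$ be a Brody curve. After renumbering the $Q_j$, multiplying them by non-zero constants, and substituting $z\mapsto cz$ for some $c\neq0$, the curve $f$ has a lift $F$ with*

$$\Phi(F(z))=(1,\;e^{tz},\;e^{2z}),\qquad 0\le t\le1 . \tag{4.1}$$

*Proof:* Choose a lift $F$ and scale the $Q_j$ so that $Q_j(F(0))=1$. Then $Q_j(F)=e^{h_j}$ with $h_j$ entire and $h_j(0)=0$. Put $u_j=\operatorname{Re}h_j$. By (2.1),

$$\log\|F\|^2=\max(u_1,u_2,u_3)+O(1). \tag{4.2}$$

Replacing $F$ by $e^{-h_1/2}F$ subtracts $h_1$ from each $h_j$. In this way we arrange $h_1=0$, now and after every renumbering. The $h_j$ are not all equal, since otherwise $F$ would be bounded and $f$ constant.

a) *The $h_j$ are polynomials.*

If $\|f'\|^2\le M$, then $\log\|F\|^2-M|z|^2$ is superharmonic. So the mean of $\log\|F\|^2$ on the circle $|z|=r$ is at most $Mr^2+O(1)$. By (4.2) the same holds for $u_j^+=\max(u_1,u_j)$. Since $u_j$ has mean zero, the mean of $|u_j|=2u_j^+-u_j$ is $O(r^2)$. For $n\ge1$ the $n$-th Taylor coefficient of $h_j$ equals

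$$\frac1{\pi r^n}\int_0^{2\pi}u_j(re^{i\vartheta})\,e^{-in\vartheta}\,d\vartheta .$$

Letting $r\to\infty$, we see that it vanishes for $n\ge3$.

b) *After renumbering, $h_2\not\equiv0$ and there are points $z_n\to\infty$ with $0=u_1(z_n)=u_2(z_n)\ge u_3(z_n)$.*

Consider the closed sets $E_j=\{u_j=\max_k u_k\}$, which cover $\mathbb C$. We need indices $i,j$ with $h_i\not\equiv h_j$ and $E_i\cap E_j$ unbounded. If there are none, then outside a large disc any two of the $E_j$ are equal or disjoint. The exterior of the disc is connected, so it lies in a single $E_i$. Then each harmonic function $u_k-u_i$ is bounded above on $\mathbb C$, hence constant. So all $h_k$ are equal, a contradiction.

c) *We have $h_k(z)=a_kz$ for $k=2,3$, with $a_2\ne0$ and $a_3/a_2$ real.*

Since $\|f'\|$ is bounded, a subsequence of the translates $f(z_n+z)$ converges locally uniformly to a holomorphic map $g:\mathbb C\to\mathbb P_2$. By b) we have $|Q_1|=|Q_2|\ge|Q_3|$ at $g(0)$. The $Q_j$ have no common zero in $\mathbb P_2$, so $g(0)\notin\Gamma_1\cup\Gamma_2$.

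Let $k$ be any index with $g(0)\notin\Gamma_k$. Near $z=0$ the functions $e^{h_k(z_n+z)}=(Q_k/Q_1)(f(z_n+z))$ converge uniformly to the zero-free holomorphic function $\gamma_k=(Q_k/Q_1)\circ g$. Therefore

$$u_k(z_n)\to\log|\gamma_k(0)|,\qquad h_k'(z_n)\to a_k:=\gamma_k'(0)/\gamma_k(0).$$

As $h_k'$ is a polynomial and $z_n\to\infty$, it follows that $h_k(z)=a_kz$.

This applies to $k=2$. Since $h_2\not\equiv0$, we have $a_2\ne0$, so $g$ is non-constant. By Lemma 3.1 it then applies to $k=3$ as well. Thus $h_3(z)=a_3z$, and $\operatorname{Re}(a_3z_n)$ is bounded. By b) we can write $a_2z_n=iy_n$ with $y_n$ real and $|y_n|\to\infty$. Then $\operatorname{Re}(a_3z_n)=-y_n\operatorname{Im}(a_3/a_2)$, so $a_3/a_2$ is real.

d) *Normalization.*

Taking $a_2z$ as the new variable, we have $h_j(z)=b_jz$ with real numbers $b_j$, not all equal. Renumber so that $b_1\le b_2\le b_3$. Replacing $z$ by $-z$ and exchanging the indices 1 and 3 if necessary, we get $b_2-b_1\le b_3-b_2$. Finally make $b_1=0$ as above, and rescale $z$ so that $b_3=2$. Then $t=b_2$ lies in $[0,1]$. ∎

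## 5 Hyperbolicity of complements of three quadrics

**Theorem 5.1** *If $\Gamma_1,\Gamma_2,\Gamma_3$ satisfy (1), (2) and (3), then $\mathbb P_2\setminus(\Gamma_1\cup\Gamma_2\cup\Gamma_3)$ is complete hyperbolic and hyperbolically embedded. In particular this holds for all triples outside a proper algebraic subset of $S$.*

The main point is the following lemma.

**Lemma 5.2** *Every holomorphic map $F:\mathbb C\to\mathbb C^3$ satisfying (4.1) has the form $F(z)=w+e^zv$ with $v,w\in\mathbb C^3$.*

*Proof:* Let $y=(0,0,1)$. The fibre $\Phi^{-1}(y)$ is finite: it consists of two vectors over each point of $\Gamma_1\cap\Gamma_2$. Let $v$ be one of them. The differentials of $Q_1$ and $Q_2$ at $v$ are independent by (2). By Euler's identity both annihilate $v$, while the differential of $Q_3$ takes the value 2 on $v$. So $\Phi$ is locally biholomorphic at $v$.

We can therefore choose disjoint open balls $U_v$ around the points $v\in\Phi^{-1}(y)$, and a constant $C$, such that

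$$\|x-v\|\le C\,\|\Phi(x)-y\|\qquad\text{for }x\in U_v .$$

Since $\Phi$ is proper, the union of these balls contains the preimage of a neighborhood of $y$.

Now put $G(z)=e^{-z}F(z)$. Then $\Phi(G(z))=(e^{-2z},e^{(t-2)z},1)$. Because $t\le1$, we have

$$\|\Phi(G(z))-y\|\le 2e^{-\operatorname{Re}z}\qquad\text{for }\operatorname{Re}z\ge0 .$$

So for large $R$ the map $G$ sends the half plane $\operatorname{Re}z\ge R$ into the union of the balls. By connectedness it sends it into a single ball $U_v$. On this half plane

$$\|F(z)-e^zv\|=e^{\operatorname{Re}z}\,\|G(z)-v\|\le 2C .$$

On the half plane $\operatorname{Re}z\le R$ the map $\Phi\circ F$ is bounded, because $t\ge0$. By (2.1) the map $F$ is bounded there, and so is $e^zv$. Hence $F(z)-e^zv$ is bounded on $\mathbb C$, and it is constant by Liouville's theorem. ∎

*Proof of Theorem 5.1:* By Corollary 3.2 we only have to exclude a Brody curve $f:\mathbb C\to X$. By Proposition 4.1 and Lemma 5.2 we may assume that $f$ has a lift $F(z)=w+e^zv$ satisfying (4.1). As $f$ is non-constant, $v$ and $w$ are independent and span a line $L\subset\mathbb P_2$.

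The function $e^{tz}=Q_2(w+e^zv)$ has period $2\pi i$, so $t=0$ or $t=1$. By homogeneity (4.1) now becomes

$$\Phi(\mu w+\lambda v)=(\mu^2,\;\mu^{2-t}\lambda^t,\;\lambda^2).$$

Thus $L$ touches $\Gamma_1$ at $[v]$ and $\Gamma_3$ at $[w]$. If $t=0$, then $L$ also touches $\Gamma_2$ at $[v]$, which contradicts (2). If $t=1$, then $\Gamma_2$ contains both $[v]$ and $[w]$, which contradicts (3).

The last assertion follows from Proposition 2.1. ∎

**Remark 5.3** Given (1) and (2), condition (3) is also necessary. A line violating it meets the three quadrics only in $p$ and $q$, so $X$ contains a copy of $\mathbb C^*$.

## 6 Complements of three curves of higher degree

The same argument gives the hyperbolicity theorem for three plane curves proved in [DSW2], in the following explicit form.

**Theorem 6.1** *Let $\Gamma_j=\{Q_j=0\}$, $j=1,2,3$, be smooth plane curves of degrees $d_j\ge2$ which satisfy (2). Their complement is complete hyperbolic and hyperbolically embedded unless, after renumbering, $d_2=2$ and there is a line $L$ with*

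$$L\cap\Gamma_1=\{p\},\qquad L\cap\Gamma_2=\{p,q\},\qquad L\cap\Gamma_3=\{q\}.$$

*Proof:* Section 3 remains valid, because a compact Riemann surface with at least four punctures is hyperbolic. Inequality (2.1) holds with $|Q_j|^{2/d_j}$ in place of $|Q_j|$.

In the proof of Proposition 4.1 write $Q_j(F)=e^{d_jh_j/2}$. In step c) compare the quantities $|Q_j|^{2/d_j}$, and use $Q_k^{d_1}/Q_1^{d_k}$, which equals $e^{d_1d_kh_k/2}$ along $f$, in place of $Q_k/Q_1$. The other steps are unchanged. So a Brody curve in the complement has a normalized lift with

$$\Phi(F)=(1,\;e^{mz},\;e^{d_3z}),\qquad 0\le m\le d_2/2 .$$

Then $\Phi(e^{-z}F)=(e^{-d_1z},e^{-(d_2-m)z},1)$, where $d_2-m\ge d_2/2\ge1$. So the proof of Lemma 5.2 gives $F=w+e^zv$. As before $m$ is an integer, and

$$\Phi(\mu w+\lambda v)=(\mu^{d_1},\;\mu^{d_2-m}\lambda^m,\;\lambda^{d_3}).$$

The line through $p=[v]$ and $q=[w]$ touches $\Gamma_1$ at $p$. By (2) it is transversal to $\Gamma_2$ there, so $d_2-m=1$. This forces $d_2=2$ and $m=1$, which is the exceptional configuration. ∎
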